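\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}

\title{Global bifurcation of finger-like traveling waves in a model of epithelial tissue spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic traveling waves in the free boundary model of epithelial spreading due to Alert, Blanch-Mercader and Casademunt. Finger-like waves of small amplitude were constructed by Berlyand, Rybalko, Rybalko and Safsten under transversality and nonresonance conditions on the growth rate of the flat front. We show that a change of sign of the growth rate is enough, and we continue the waves to a global branch, allowing overhangs. If the traction exceeds an explicit threshold, at least one such branch is unbounded in period or amplitude, or else its fronts approach self-contact. The main step is an a priori estimate that excludes corners and cusps: at bounded period and amplitude, the curvature can blow up only if a piece of tissue of definite area pinches off. For weak contractility and traction slightly above the threshold, we obtain non-flat waves of every period greater than the critical one.
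\end{abstract}

\section{Introduction}

A sheet of epithelial cells that invades free space often loses its straight edge and grows multicellular fingers \cite{Pou}. Alert, Blanch-Mercader and Casademunt \cite{ABC} explained the onset of this pattern by treating the sheet as a compressible active polar fluid. The nonlinear regime of their model was simulated in \cite{TBM}.

Finger-like traveling waves of the model were constructed by Berlyand, Rybalko, Rybalko and Safsten \cite{BRRS}. Let $\Lambda(q)$ be the growth rate of a perturbation of the flat front with wave number $q$. Their main result \cite[Theorem 4]{BRRS} assumes that
\begin{equation}\label{hyp}
\Lambda(q_0)=0,\qquad \Lambda'(q_0)\ne0,\qquad \Lambda(jq_0)\neq0\quad(j=2,3,\dots),
\end{equation}
and gives a curve of waves of small amplitude with periods close to $2\pi/q_0$. To our knowledge, this is the only existence theorem for non-flat waves in the model.

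In this work we replace \eqref{hyp} by the condition that $\Lambda$ changes sign at $q_0$. Such a point exists whenever the flat front is unstable. We also remove the restriction on the amplitude. Our main result, Theorem~\ref{main}, gives a connected set of smooth waves for which one of four things happens:
\begin{itemize}
\item the period or the amplitude is unbounded;
\item two parts of the tissue come into contact while the front stays smooth;
\item a piece of tissue of definite area pinches off;
\item the set returns to the flat front at a different sign change of $\Lambda$.
\end{itemize}
The second and third possibilities require overhanging fronts. If the traction exceeds the explicit threshold \eqref{thr}, one of the first three holds for at least one branch. Near this threshold, and for weak contractility, we find non-flat waves of every period greater than the critical one (Theorem~\ref{all}).

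The main difficulty is to exclude singularities of the front. The energy of a wave controls the curvature only in the scale-invariant norm $H^{-1/2}$, and steady viscous flows are known to form near-cusps in spite of surface tension \cite{JM}. We eliminate the curvature between the stress condition and the kinematic condition. This gives a problem for the velocity that is uniformly elliptic however fast the tissue slides along its edge. We deduce regularity where the energy is small, and then show that the energy cannot concentrate. This general scheme goes back to the work of Sacks and Uhlenbeck on harmonic maps \cite{SU}.

Global branches are known for several other free boundary problems with surface tension. Steady fingers of fluids at rest are described in \cite{EEM,BM}. Large forced waves were obtained for Darcy flow in \cite{Ng}, and for Stokes flow in \cite{BN} by means of an operator that maps normal stress to normal velocity. Abraham and Wheeler \cite{AW} continued viscous roll waves using the theory of elliptic systems. We describe overhanging fronts by their tangent angle, as Ambrose, Strauss and Wright \cite{ASW} do for inviscid interfacial waves. In their theorem, blow-up of the curvature remains a separate alternative. The use of symmetric subspaces in degree arguments is also well established; see \cite{He}.

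Section~\ref{model} states the problem and Section~\ref{ell} collects the basic estimates. Flat fronts are discussed in Section~\ref{flat}, with the computation of $\Lambda$ deferred to Appendix~\ref{app}. The a priori estimate is proved in Section~\ref{apr} and the main theorem in Section~\ref{glob}. Section~\ref{near} treats the regime near the threshold, and Section~\ref{concl} lists what remains open.

\section{Model}\label{model}

We use the model of \cite{ABC} in the setting of \cite{BRRS}, except that the edge of the tissue need not be a graph. Fix $\alpha\in(0,1)$. A \emph{front} of period $\Pi>0$ is an injective curve $\Gamma$ of class $C^{3,\alpha}$ whose arclength parametrization satisfies $\bz(s+L)=\bz(s)+\Pi\be_x$. The period is not assumed minimal. We write
\[
\bt=\bz'=(\cos\theta,\sin\theta),\qquad \bn=(-\sin\theta,\cos\theta),\qquad \kappa=-\theta',
\]
so that $\bt'=-\kappa\bn$ and $\bn'=\kappa\bt$. The \emph{amplitude} is $H=\max_\Gamma y-\min_\Gamma y$. The front \emph{overhangs} if $\cos\theta<0$ somewhere. The tissue occupies the domain $\Omega$ below $\Gamma$, with outward normal $\bn$. The quotients of $\Omega$ and $\Gamma$ by the period are denoted by $\Omega_\#$ and $\Gamma_\#$.

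Put $E(\bv)=\frac12(\nabla\bv+\nabla\bv^T)$ and $\sigma=2\mu E(\bv)-\zeta\,\bp\otimes\bp$. The polarity $\bp$ and the velocity $\bv$ belong to $H^1(\Omega_\#)$ and solve
\begin{align}
\Delta\bp&=\bp\quad\text{in }\Omega, & \bp&=\bn\quad\text{on }\Gamma,\label{p}\\
\dv\sigma&=\xi\bv-\zeta_i\bp\quad\text{in }\Omega, & \sigma\bn&=-\gamma\kappa\bn=\gamma\bt'\quad\text{on }\Gamma.\label{v}
\end{align}
The viscosity $\mu$, the friction $\xi$ and the surface tension $\gamma$ are positive. The contractility $\zeta$ and the traction $\zeta_i$ may be any real numbers; in applications $\zeta<0<\zeta_i$. The weak form of \eqref{v} is
\begin{equation}\label{weak}
\cE(\bv,\bw)=\int_{\Omega_\#}\bigl(\zeta\,\bp\otimes\bp:\nabla\bw+\zeta_i\,\bp\cdot\bw\bigr)-\gamma\int_{\Gamma_\#}\bt\cdot\partial_s\bw\,ds,
\end{equation}
where $\cE(\bv,\bw)=\int_{\Omega_\#}\bigl(2\mu E(\bv):E(\bw)+\xi\,\bv\cdot\bw\bigr)$. By Korn's inequality and elliptic regularity, every front determines unique fields $\bp,\bv$ of class $C^{2,\alpha}$ up to $\Gamma$.

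The edge moves with normal velocity $\bv\cdot\bn$. A front is therefore a \emph{traveling wave} with speed $c$ if
\begin{equation}\label{tw}
\bu\cdot\bn=0\quad\text{on }\Gamma,\qquad\text{where }\bu=\bv-c\,\be_y .
\end{equation}
For a graph $y=\rho(x)$ this is the equation $\mathcal A(\rho):=(v_y-\rho'v_x)|_\Gamma=c$ of \cite{BRRS}.

\section{Energy and elliptic estimates}\label{ell}

Constants $C$ may depend on the five coefficients, on $\alpha$, and on the bound $M$ when one is present. We write $E_{nt}=\bn\cdot E\bt$, and similarly $E_{nn}$ and $E_{tt}$. For a traveling wave let $U=\bu\cdot\bt$ be the sliding velocity. Differentiating along $\Gamma$ and using \eqref{v} and \eqref{tw}, we get
\begin{equation}\label{id}
U'=E_{tt}(\bv),\qquad \bn\cdot\partial_s\bv+\kappa U=0,\qquad \gamma\kappa=\zeta-2\mu E_{nn}(\bv),\qquad E_{nt}(\bv)=0 .
\end{equation}

\begin{lemma}\label{energy}
Every traveling wave satisfies $|\bp|\le1$, $\cE(\bv,\bv)\le C\Pi(1+H)$ and $|c|\le C(1+H)$.
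\end{lemma}
\begin{proof}
Let $\chi=\min\{1,\exp(y-\min_\Gamma y)\}$. The maximum principle for $\bp\cdot\be$, with $\be$ any unit vector, gives $|\bp|\le\chi$. Also $\int_{\Omega_\#}\chi^2\le\Pi(1+H)$. Take $\bw=\bv$ in \eqref{weak}. The boundary integral equals $\int U'ds=0$, and the bound on $\cE(\bv,\bv)$ follows from the Cauchy--Schwarz inequality. Finally,
$c\Pi=\int_{\Gamma_\#}\bv\cdot\bn\,ds=\int_{\Omega_\#}\dv(\chi\bv)$, which gives the bound on $c$.
\end{proof}

Eliminating $\kappa$ from \eqref{id} leads to boundary conditions of the following type.

\begin{lemma}\label{schauder}
Let $j\ge2$ and $0\le\xi'\le\xi$. Suppose that $\bw\in C^{2,\alpha}$ solves $\dv(2\mu E(\bw))-\xi'\bw=\mathbf g$ in a one-sided neighborhood $G$ of a boundary arc of class $C^{j,\alpha}$, and that on this arc
\[
E_{nt}(\bw)=0,\qquad A\,\bn\cdot\partial_s\bw-B\,E_{nn}(\bw)=g_0 ,
\]
where $A,B\in C^{j-1,\alpha}$ are real and $A^2+B^2>0$. Then in a smaller one-sided neighborhood $G'$,
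\[
\|\bw\|_{C^{j,\alpha}(G')}\le C\bigl(\|\mathbf g\|_{C^{j-2,\alpha}(G)}+\|g_0\|_{C^{j-1,\alpha}}+\|\bw\|_{L^2(G)}\bigr).
\]
The constant depends on $A,B$ only through their norms and a lower bound for $A^2+B^2$.
\end{lemma}
\begin{proof}
This is the Schauder theory of \cite{ADN}, once the complementing condition is checked. In $\{y<0\}$, the decaying solutions of $\dv E(\bw)=0$ proportional to $e^{ix}$ are spanned by $\nabla e^{ix+y}$ and $\bw_*=(-i(1+y),\,2-y)e^{ix+y}$. Only multiples of $\bw_*$ have zero shear at $y=0$. On $\bw_*$ the second boundary operator takes the value $(2iA-B)e^{ix}\ne0$.
\end{proof}

The case $A=0$ is the problem with prescribed normal stress. Since $\bw_*\cdot\be_y\ne0$ at $y=0$, the problem with zero shear and prescribed $\bw\cdot\bn$ is elliptic as well.

\section{Flat fronts and critical periods}\label{flat}

Set $k=\sqrt{\xi/(2\mu)}$. The flat front $y=0$ is a traveling wave with $\bp=\bP=e^y\be_y$ and $\bv=V(y)\be_y$, where
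\[
2\mu V''-\xi V=2\zeta e^{2y}-\zeta_ie^y,\qquad 2\mu V'(0)=\zeta .
\]
Its speed is given by $\xi V(0)=\zeta_ik/(1+k)+\zeta k^2/(2+k)$. The linearization of $\mathcal A$ at $\rho=0$ is a Fourier multiplier $\Lambda(q)$, found in \cite{BRRS}. We need it in the following form, derived in Appendix~\ref{app}. With
\[
a=\sqrt{q^2+k^2},\qquad b=\sqrt{q^2+2k^2},\qquad d=\sqrt{q^2+1},
\]
we have
\begin{equation}\label{Lam}
\Lambda(q)=q^2N(q)\,g(q),\qquad g=\zeta_iT+\zeta K-\gamma,\qquad N=\frac{a+b}{2\mu(ab+k^2)}>0,
\end{equation}
where
\begin{align}
T&=\frac1{d+a}\left[\frac1{1+k}\Bigl(\frac1{d+1}+\frac1{a+k}\Bigr)+\frac{d-1}{(a+b)(d+b)}\right],\label{T}\\
q^2K&=a-\frac{k^2}{2+k}-\frac{2a+q^2}{1+d+a}-\frac{2q^4}{(a+b)(1+d+a)(1+d+b)}.\label{K}
\end{align}
Both $T$ and $K$ are analytic functions of $q^2\ge0$ that vanish at infinity, and
\[
T(0)=\frac1{2k(1+k)},\qquad K(0)=\frac{k}{2(2+k)^2}.
\]
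Hence $\Lambda$ is negative for large $q$ and has finitely many positive zeros. Moreover, $g(0)>0$ exactly when\footnote{The resulting coefficient of $\zeta q^2$ in $\Lambda$ is $1/(4\mu(2+k)^2)$. It agrees with the exact formula for $\Lambda$ in \cite{BRRS}, but not with the small-$q$ expansion printed in the arXiv version of that paper.}
\begin{equation}\label{thr}
\zeta_i>\zeta_i^*:=2k(1+k)\gamma-\frac{k^2(1+k)}{(2+k)^2}\,\zeta .
\end{equation}

We call $\Pi_0$ a \emph{critical period} if $\Lambda$ changes sign at $2\pi/\Pi_0$. A critical period exists if and only if $\Lambda(q)>0$ for some $q$. Under \eqref{thr}, the number of critical periods is odd.

\begin{remark}
The conditions \eqref{hyp} can fail. As $k\to\infty$, we have $kK(q)\to2/(1+d)-1/2$ locally uniformly. So for large $k$, $K<0$ on $[3,6]$ and $K(3)>K(6)$, whereas $K(q)\sim1/(4q)$ at infinity. Let $q_+$ be the first zero of $K$ beyond $6$. Then $K(q)=K(2q)<0$ for some $q\in(3,q_+/2)$. With $\zeta_i=0$ and $\zeta=\gamma/K(q)$ we get $\Lambda(q)=\Lambda(2q)=0$.
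\end{remark}

\section{A priori estimates of traveling wave solutions}\label{apr}

For $\bz\in\Gamma$ and $\ell>0$, let $(X,Y)$ be coordinates with origin $\bz$, axes $\bt,\bn$ and unit of length $\ell$. We say that $\Gamma$ is \emph{$\ell$-regular} at $\bz$ if there is a function $h$ on $[-1,1]$, with $h(0)=h'(0)=0$ and $\|h''\|_{C^{1,\alpha}}\le1/10$, such that its graph lies in $\Gamma$ and $Q_1\subset\Omega$. Here
\[
Q_\tau=\{|X|<\tau,\ -\tau<Y<h(X)\}.
\]
This property persists when $\ell$ is decreased. It imposes no condition on the exterior of the tissue.

A \emph{chord} is an open straight segment $S\subset\Omega$ with both ends on $\Gamma$. It cuts off a bounded subdomain $D(S)$ of $\Omega$. If $|S|<\Pi$, the translates of $S$ by periods are disjoint. The translates of $D(S)$ are then disjoint too, because they cannot be nested. In particular $|D(S)|\le\Pi H$.

\begin{theorem}\label{apriori}
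For every $M\geq1$ there are $\Pi_*>0$ and $\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] Every traveling wave with $H\le M$ and $\Pi\le\Pi_*$ is flat.
\item[(ii)] Let $r_*>0$. Consider the traveling waves with $\Pi_*\le\Pi\le M$ and $H\le M$ in which all chords of length at most $r_*$ cut off area at most $\delta$. These waves are $\ell$-regular at every point, with a common $\ell>0$. Their lengths $L$, and each $C^j$ norm of their curvatures, are uniformly bounded.
\end{itemize}
\end{theorem}

We start with a local estimate. It is essential that no bound on $U$ is assumed.

\begin{lemma}\label{local}
Let a traveling wave be $\ell$-regular at $\bz$, with $\ell\le1$, and suppose that
\[
\eta:=\|E(\bv)\|_{L^2(Q_1)}+\ell\|\bv\|_{L^2(Q_1)}+\ell\le M,
\]
where the norms are taken in the original variables. Then
\begin{equation}\label{pt}
\ell|E(\bv)|+\ell^2|\nabla^2\bv|\le C\eta\quad\text{in }\overline{Q_{1/2}} .
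\end{equation}
In the coordinates $(X,Y)$, the curvature satisfies $\|\kappa\|_{C^{2,\alpha}}\le C\eta$ for $|X|\le1/2$, and $\|\kappa\|_{C^j}\le C_j$ for $|X|\le1/4$ and all $j$. Estimate \eqref{pt} also holds at the center of a disc of radius $\ell$ contained in $\Omega$, if this disc replaces $Q_1$ in $\eta$.
\end{lemma}
\begin{proof}
We pass to the coordinates $(X,Y)$ without rescaling the values of $\bv$. Then $\xi,\zeta,\zeta_i$ become $\ell^2\xi,\ell\zeta,\ell^2\zeta_i$, and $\Delta\bp=\ell^2\bp$. Norms below refer to the new variables and to sets $Q_\tau$ that shrink from step to step. We have $\|\sigma\|_{L^2}+\|\dv\sigma\|_{L^2}\le C\eta$, and $\bp$ is bounded in $C^{2,\alpha}$.

By Korn's inequality $\bv=\mathbf r+\bw$, where $\mathbf r$ is a rigid motion and $\|\bw\|_{H^1}\le C\eta$. Since $\ell^2\|\mathbf r\|_{L^2}\le C\eta$,
\[
\dv(2\mu E(\bw))-\ell^2\xi\bw=\mathbf g,\qquad \|\mathbf g\|_{C^{1,\alpha}}\le C\eta .
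\]
For a disc, the interior Schauder estimate now finishes the proof.

At the boundary, apply Lemma~\ref{schauder} with $A=0$ and $j=2$ to the last two equations in \eqref{id}. This bounds $\bw$ in $C^{2,\alpha}$, and hence $U'=E_{tt}(\bw)$ in $C^{1,\alpha}$. Put $U_0=1+|U(\bz)|$. Then $U/U_0$ is bounded in $C^{2,\alpha}$, and $(\gamma^2+4\mu^2U^2)/U_0^2$ is bounded below.

Next we estimate the angular velocity $\omega$ of $\mathbf r$. By \eqref{id},
\begin{equation}\label{rot}
\omega+\bn\cdot\partial_s\bw+\kappa U=0 .
\end{equation}
Integrate this against a fixed cutoff function $\phi(X)\ge0$. After an integration by parts, the second term contributes at most $C\eta$. For the third, extend $\phi U\bn$ to a field $\mathbf W$ with $\|\mathbf W\|_{C^1}\le CU_0$ that vanishes near the other sides of $Q_1$. Then
\[
\gamma\Bigl|\int\phi\kappa U\,ds\Bigr|=\Bigl|\int_{Q_1}(\sigma:\nabla\mathbf W+\dv\sigma\cdot\mathbf W)\Bigr|\le CU_0\eta .
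\]
Thus $|\omega|\le CU_0\eta$. Substituting $\gamma\kappa=\ell\zeta-2\mu E_{nn}(\bw)$ in \eqref{rot} gives
\[
\frac{\gamma}{U_0}\,\bn\cdot\partial_s\bw-\frac{2\mu U}{U_0}\,E_{nn}(\bw)=-\frac{\gamma\omega+\ell\zeta U}{U_0}.
\]
The right-hand side is at most $C\eta$ in $C^{2,\alpha}$. Lemma~\ref{schauder} with $j=3$ yields $\|\bw\|_{C^{3,\alpha}}\le C\eta$, and so $\|\kappa\|_{C^{2,\alpha}}\le C\eta$. The front, $\bp$ and $U/U_0$ have now gained a derivative. Repeating the last step with $j=4,5,\dots$ gives the higher bounds.
\end{proof}

In particular, the front of every traveling wave is $C^\infty$. We now remove the assumption of regularity where the energy is small.

\begin{lemma}\label{eps}
For every $M\geq1$ there are $\delta,\ve\in(0,1/4)$ such that the following holds. Consider a traveling wave with $\Pi,H\le M$, a point $\bz\in\Gamma$ and a radius $r\le\min\{\ve,\Pi/2\}$. Suppose that $\int_{\Omega\cap B_r(\bz)}|E(\bv)|^2\le\ve$, and that all chords of length at most $r$ cut off area at most $\delta$. Then $\Gamma$ is $\ve r$-regular at $\bz$.
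\end{lemma}
\begin{proof}
By Lemma~\ref{energy} we can choose $\delta$ so that
\begin{equation}\label{force}
\Bigl|\int_{D(S)}(\xi\bv-\zeta_i\bp)\Bigr|\le\gamma\qquad\text{whenever }|S|<\Pi\text{ and }|D(S)|\le\delta .
\end{equation}
Suppose that the lemma fails along a sequence with $\ve\to0$; we omit the index of the sequence. Let $\ell(\bz')$ be the supremum of the $\ell\le r$ for which $\Gamma$ is $\ell$-regular at $\bz'$. On $\Gamma\cap B_r(\bz)$, the function $(r-|\bz'-\bz|)/\ell(\bz')$ has a finite supremum, which is at least $1/\ve$. Choose a point $\bz_1$ where it is at least half of the supremum. Put $\ell_1=\ell(\bz_1)$ and $r_1=r-|\bz_1-\bz|$. Then $r_1/\ell_1\to\infty$, and $\ell(\bz')\ge\ell_1/4$ on $\Gamma\cap B_{r_1/2}(\bz_1)$.

Use the coordinates $(X,Y)$ at $\bz_1$ with unit $\ell_1$. In any fixed ball, Lemma~\ref{local} applies at all points of $\Gamma$ with $\ell=\ell_1/5$ and $\eta\to0$. Its interior version applies at the remaining points. Hence the rescaled stress tends to zero uniformly in bounded parts of $\Omega$, and the rescaled curvature tends to zero in $C^{2,\alpha}$. The arc through $\bz_1$ therefore converges to the line $Y=0$. Any other arc meeting a fixed ball converges, along a subsequence, to a line. This line is horizontal, since $\Gamma$ does not cross itself.

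The front is not $2\ell_1$-regular at $\bz_1$, although the arc through $\bz_1$ is almost straight. So another arc must enter the part of $\{|X|<2,\ Y>-2\}$ below that arc. Consequently the ray from $\bz_1$ in the direction $-\bn(\bz_1)$ first meets $\Gamma$ at a point $\bz_2$ with $|\bz_2-\bz_1|\le3\ell_1$. Let $S$ be the chord from $\bz_1$ to $\bz_2$. The tissue lies above the almost horizontal arc through $\bz_2$, so $|\bt(\bz_1)-\bt(\bz_2)|\to2$. Integrating \eqref{v} over $D(S)$ and using \eqref{force}, we obtain
\[
\gamma|\bt(\bz_1)-\bt(\bz_2)|\le\Bigl|\int_{D(S)}(\xi\bv-\zeta_i\bp)\Bigr|+\int_S|\sigma|\,ds\le\gamma+o(1),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}(i)]
For small $\Pi$, Lemma~\ref{eps} applies at every point with $r=\Pi/2$, because $\cE(\bv,\bv)\le C\Pi$ and $|D(S)|\le\Pi M$. Lemma~\ref{local}, with $\eta\le C\Pi^{1/2}$, gives $|\kappa|\le C\Pi^{-1/2}$.

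Let $(x_0,y_0)$ be a highest point of $\Gamma$. The arc through it is a graph $y=\rho(x)$ of small slope over $|x-x_0|\le2\Pi$. The difference $\rho(x)-\rho(x-\Pi)$ is nonnegative at $x_0$ and nonpositive at $x_0+\Pi$. So the arc meets its translate, and by injectivity they agree where both are defined. Thus $\Gamma$ is a periodic graph, with $|\rho'|\le1$ and $m:=2+\|\rho''\|_\infty\le C\Pi^{-1/2}$. Normalize $\int_0^\Pi\rho=0$ and put $I=\int_0^\Pi\rho'^2dx$. Then $\int_0^\Pi\rho^2\le\Pi^2I$.

We compare the wave with the flat solution, continued to $y>0$ by its differential equations. Let $\tilde\bp=\bp-\bP$ and $\tilde\bv=\bv-V\be_y$. The function $W=|\tilde\bp|^2$ satisfies $\Delta W\ge2W$ in $\Omega$ and $W\le C(\rho^2+\rho'^2)$ on $\Gamma$. The function $\psi=1-e^{m(y-\rho(x))}$ is nonnegative, vanishes on $\Gamma$, and satisfies $2\psi-\Delta\psi\ge2$. Green's formula gives
\[
2\int_{\Omega_\#}W\le\int_{\Gamma_\#}W|\partial_n\psi|\,ds\le CmI .
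\]
The stress of the flat solution is $\Sigma(y)\be_y\otimes\be_y$ with $\Sigma(0)=0$. Subtracting its weak formulation in $\Omega$ from \eqref{weak}, we find
\begin{multline*}
\cE(\tilde\bv,\bw)+\gamma\int_{\Gamma_\#}\bt\cdot\partial_s\bw\,ds\\
=\int_{\Omega_\#}\bigl(\zeta(\bp\otimes\bp-\bP\otimes\bP):\nabla\bw+\zeta_i\tilde\bp\cdot\bw\bigr)-\int_0^\Pi\Sigma(\rho)\,w_y(x,\rho)\,dx .
\end{multline*}
Since $\int_0^\Pi w_y(x,\rho)^2dx=2\int_{\Omega_\#}w_y\partial_yw_y\le C\cE(\bw,\bw)$, the right-hand side is at most $C(mI)^{1/2}\cE(\bw,\bw)^{1/2}$ in absolute value.

First take $\bw=\tilde\bv$. By \eqref{id}, the boundary integral on the left equals $-\int V'(y)\sin^2\theta\,ds=O(I)$. Hence $\cE(\tilde\bv,\tilde\bv)\le CmI$. Next take $\bw=\rho(x)e^{(y-\rho(x))/\Pi}\be_y$. Then $\cE(\bw,\bw)\le C\Pi I$, and the boundary integral is at least $I/2$. We get $I\le C(m\Pi)^{1/2}I\le C\Pi^{1/4}I$. So $I=0$ when $\Pi$ is small.
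\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}(ii)]
Take $\delta,\ve$ from Lemma~\ref{eps}. If there is no common $\ell$, then after translations there is a sequence of such waves with $0\in\Gamma$ that are not $\ell$-regular at $0$, with $\ell\to0$. Along a subsequence, the measures $|E(\bv)|^2\mathbf 1_\Omega\,dxdy$ converge weakly in $B_{\Pi_*/2}$ to a finite measure $\nu$. Lemma~\ref{eps} forces $\nu(\{0\})\ge\ve$. We show that this is impossible.

For a small $r_0$ put
\[
r_j=2^{-j}r_0,\quad A_j=\{r_j/2\le|\bz|\le r_j\},\quad \eta_j=r_j+\nu(\{r_j/4\le|\bz|\le2r_j\})^{1/2}.
\]
Then $\sum\eta_j^2<\infty$, and $\sup_j\eta_j\to0$ as $r_0\to0$. Fix $J$ and consider waves far enough along the sequence. A point of $\overline\Omega\cap A_j$, $j\le J$, either is the center of a disc of radius $\ve r_j/32$ in $\Omega$, or has its nearest point of $\Gamma$ within that distance. In the second case Lemma~\ref{eps} applies at the nearest point with $r=r_j/8$. In both cases Lemma~\ref{local} gives
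\begin{equation}\label{ann}
r_j|E(\bv)|+r_j|\sigma|+r_j^2|\nabla^2\bv|\le C\eta_j\ \text{ in }\overline\Omega\cap A_j,\qquad r_j|\kappa|\le C\eta_j\ \text{ on }\Gamma\cap A_j .
\end{equation}
Here $C$ does not depend on $r_0$ or $J$. Fix $r_0$ so that $C\eta_j\le1/2$ for all $j$.

We now bound $\bu$ in $A_J$. At points of $\Gamma\cap A_0$, the field $\bv$ is bounded in $L^2$, and $\nabla^2\bv$ is bounded, on a set $Q_{1/2}$ of fixed size. Together with the bound on $c$, this gives $|U|\le C_0$ there, with $C_0\ge1$ independent of $J$ and of the wave.

From a point of $\Gamma\cap A_J$, follow $\Gamma$ in a direction in which $|\bz|$ is initially nondecreasing. By \eqref{ann}, $(|\bz|^2)''=2-2\kappa\,\bz\cdot\bn\ge1$. So $|\bz|$ increases until the curve reaches $A_0$, and the length spent in $A_j$ is at most $\sqrt2\,r_j$. Since $U'=E_{tt}$,
\[
|U|\le U_J:=C_0+C\sum_{j\le J}\eta_j\quad\text{on }\Gamma\cap A_J .
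\]
On $\Gamma$ we have $|\bu|=|U|$. The gradient $\nabla\bv$ is determined by $E(\bv)$ and $\bn\cdot\partial_s\bv=-\kappa U$, so $r_J|\nabla\bv|\le CU_J$ on $\Gamma\cap A_J$. Every circle centered at $0$ meets $\Gamma$. Thus each point of $\Omega\cap A_J$ is joined to $\Gamma$ by a circular arc in $\Omega\cap A_J$. Integrating the bound on $\nabla^2\bv$ twice along this arc gives $|\bu|\le CU_J$ in $\Omega\cap A_J$.

Let $\chi$ be a cutoff function supported in $B_{r_J}$, equal to $1$ on $B_{r_J/2}$, with $|\nabla\chi|\le C/r_J$. Multiply \eqref{v} by $\chi\bu$. There is no boundary term, because $\sigma\bn$ is normal and $\bu$ is tangent. Therefore
\[
\int_\Omega\chi\bigl(\sigma:E(\bv)+(\xi\bv-\zeta_i\bp)\cdot\bu\bigr)=-\int_\Omega\bu\cdot\sigma\nabla\chi\le C\eta_JU_J .
\]
As $\bp$ and $c$ are bounded, the integrand on the left is at least $\chi(\mu|E(\bv)|^2-C)$. Passing to the limit along the sequence, we obtain
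\[
\ve\le\nu(\{0\})\le C\eta_JU_J+Cr_J^2\qquad\text{for every }J .
\]
But $\sum\eta_j^2<\infty$ implies both $U_J=O(\sqrt J)$ and $\liminf\sqrt J\,\eta_J=0$. This contradiction proves that a common $\ell$ exists.

We may assume $\ell\le\min\{1,\Pi_*/4\}$. Lemma~\ref{local} then bounds the curvature in every $C^j$. Finally, consider the inward normal segments of length $\ell/10$. If two of them meet, the foot of the second lies on the graph $Y=h(X)$ associated with the foot of the first. Since $|h''|\le1/10$, the segments coincide. So over one period they sweep out area at least $L\ell/20$. This area is at most $\Pi(H+\ell)$, which bounds $L$.
\end{proof}

\section{Global bifurcation of traveling wave solutions}\label{glob}

We consider fronts with a vertical axis of symmetry and use the length $L$ as the parameter. Let $\mathcal X$ and $\mathcal Y$ be the spaces of odd $1$-periodic functions of class $C^{2,\alpha}$ and $C^{1,\alpha}$, respectively. A pair $(L,\theta)\in(0,\infty)\times\mathcal X$ defines the curve with $\bz(0)=0$ and tangent angle $\theta(s/L)$. Below we view elements of $\mathcal X$ and $\mathcal Y$ as $L$-periodic functions of $s$. Let $\mathcal O$ be the open set of pairs for which this curve is injective and $\Pi=\int_0^L\cos\theta\,ds>0$. On $\mathcal O$ define
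\[
c=\frac1\Pi\int_0^L\bv\cdot\bn\,ds,\qquad \bu=\bv-c\,\be_y,\qquad \mathcal F(L,\theta)=\partial_s(\bu\cdot\bn)\in\mathcal Y .
\]
The function $\bu\cdot\bn$ has zero mean, so the zeros of $\mathcal F$ are exactly the traveling waves. Put
\[
\cS=\{(L,\theta)\in\mathcal O:\ \mathcal F=0,\ \theta\ne0\}\cup\{(L,0):\ \Lambda(2\pi j/L)=0\text{ for some integer }j\ge1\}.
\]
The flat points of $\cS$ form a discrete set on which $L$ is bounded away from zero.

We use the theorem of Rabinowitz in the following form; see \cite{Ra,Da} and \cite[Section II.3]{Ki}.

\begin{theorem}\label{rab}
Let $\mathcal G(L,\theta)=\theta-\mathcal K(L,\theta)$, where $\mathcal K$ is a locally compact $C^1$ map from an open subset of $\mathbb R\times\mathcal X$ to $\mathcal X$, and $\mathcal K(L,0)=0$. Suppose that $\partial_\theta\mathcal G(L,0)$ is invertible except for $L$ in a discrete set $Z$. Let $\cC$ be a compact component of the union of $Z\times\{0\}$ with the set of zeros of $\mathcal G$ having $\theta\ne0$. Then $\cC$ contains an even number of points $(L,0)$ at which the Leray--Schauder index of the zero $\theta=0$ changes.
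\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $\mu,\xi,\gamma>0$ and $\zeta,\zeta_i\in\mathbb R$. Let $\Pi_0$ be any critical period, and let $\cC$ be the component of $\cS$ containing $(\Pi_0,0)$. Then $\cC$ consists of $C^\infty$ traveling waves, and $(\Pi_0,0)$ is a limit of non-flat waves in $\cC$. At least one of the following holds.
\begin{itemize}
\item[(a)] The period $\Pi$ or the amplitude $H$ is unbounded on $\cC$.
\item[(b)] A sequence of fronts in $\cC$, all $\ell$-regular everywhere with the same $\ell$, converges in every $C^j$ to a smooth curve of positive period that touches itself.
\item[(c)] A sequence of waves in $\cC$, with bounded period and amplitude, has chords $S$ with $|S|\to0$ and $|D(S)|\ge\delta>0$.
\item[(d)] The set $\cC$ is compact and contains $(\Pi_1,0)$ for a critical period $\Pi_1\ne\Pi_0$.
\end{itemize}
In cases (b) and (c), $\cC$ contains overhanging fronts. If $\zeta_i>\zeta_i^*$, there is a critical period for which (a), (b) or (c) holds.
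\end{theorem}

We first bring the equation $\mathcal F=0$ to the form required in Theorem~\ref{rab}.

\begin{lemma}\label{compact}
In a neighborhood of any compact subset of $\mathcal O$, there is a smooth family of isomorphisms $\cB(L,\theta):\mathcal X\to\mathcal Y$ such that $\cB^{-1}\mathcal F=\theta-\mathcal K$ with $\mathcal K$ smooth and locally compact. The derivative of $\cB^{-1}\mathcal F$ in $\theta$ at $(L,0)$ is invertible if and only if $(L,0)\notin\cS$. In that case the index of $\theta=0$ is $(-1)^{\#\{j\ge1:\,\Lambda(2\pi j/L)>0\}}$.
\end{lemma}
\begin{proof}
Fix $(L,\theta)\in\mathcal O$ and let $U=\bu\cdot\bt\in C^{2,\alpha}$. For $\phi\in\mathcal X$ let $\bw=\bw[\phi]\in H^1(\Omega_\#)$ solve
\[
\dv(2\mu E(\bw))=\xi\bw\quad\text{in }\Omega,\qquad 2\mu E(\bw)\bn=\gamma\phi'\bn\quad\text{on }\Gamma .
\]
With a large constant $\lambda>0$, define
\[
\cB\phi=\bn\cdot\partial_s\bw-U\phi'-\lambda\phi .
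\]
Nearby domains can be pulled back to a fixed one by $C^{3,\alpha}$ diffeomorphisms that depend smoothly on $(L,\theta)$. This gives uniquely solvable linear problems with smoothly varying coefficients. Hence $\mathcal F$ and $\cB$ are smooth, and the constants below are locally uniform.

The field $\bw$ has zero shear and satisfies $\gamma\,\bn\cdot\partial_s\bw-2\mu UE_{nn}(\bw)=\gamma(\cB\phi+\lambda\phi)$. Also $\gamma\phi'=2\mu E_{nn}(\bw)$ and $\|\bw\|_{H^1}\le C\|\phi'\|_{L^2}$. Lemma~\ref{schauder} therefore gives
\begin{equation}\label{gain}
\|\phi\|_{C^{j,\alpha}}\le C\bigl(\|\cB\phi\|_{C^{j-1,\alpha}}+\|\phi\|_{C^{j-1,\alpha}}\bigr),\qquad j=2,3 .
\end{equation}
The same is true with $U$ replaced by $\tau U$, $0\le\tau\le1$. So these operators are semi-Fredholm and have a common index.

For $\tau=0$, the operator differs by a compact one from $\gamma\,\partial_s\mathcal N\partial_s$, where $\mathcal N$ maps the normal stress to $\bw\cdot\bn$. The map $\mathcal N$ is an isomorphism from even $C^{1,\alpha}$ functions to even $C^{2,\alpha}$ functions. Its inverse is obtained by solving the coercive elliptic problem with zero shear and prescribed $\bw\cdot\bn$. The two factors $\partial_s$ have indices $-1$ and $1$. Thus $\cB$ has index zero. Moreover,
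\[
\int_0^L\phi\,\cB\phi\,ds=-\frac1\gamma\cE(\bw,\bw)+\int_0^L\Bigl(\tfrac12U'\phi^2-\kappa\phi\,\bw\cdot\bt-\lambda\phi^2\Bigr)ds\le(C-\lambda)\int_0^L\phi^2ds
\]
by the Korn and trace inequalities, with $C$ independent of $\lambda$. For large $\lambda$, $\cB$ is injective and hence invertible near the given compact set.

Write $\bv=\bw[\theta]+\bv^a$, where $\bv^a$ solves \eqref{v} with $\gamma=0$. Since $\bp\in C^{2,\alpha}$, Lemma~\ref{schauder} gives $\bv^a\in C^{3,\alpha}$. We have
\[
\mathcal F=\bn\cdot\partial_s\bv-U\theta'=\cB\theta+\lambda\theta+\bn\cdot\partial_s\bv^a .
\]
So $\mathcal K=-\cB^{-1}(\lambda\theta+\bn\cdot\partial_s\bv^a)$. By \eqref{gain}, $\mathcal K$ is locally bounded with values in $C^{3,\alpha}$, and hence locally compact.

At $\theta=0$ we have $U=0$ and, to first order, $\theta=\rho'$. For $q=2\pi j/L$, the operators $\partial_\theta\mathcal F$ and $\cB$ multiply $\sin qs$ by $\Lambda(q)$ and by $-\gamma q^2N(q)-\lambda<0$, respectively (see Appendix~\ref{app} for the latter). The last two assertions follow.
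\end{proof}

By the implicit function theorem, $\cS$ is closed in $\mathcal O$. The next lemma is what makes the nonresonance condition unnecessary.

\begin{lemma}\label{parity}
A compact component $\cC$ of $\cS$ contains an even number of points $(\Pi,0)$ with $\Pi$ a critical period.
\end{lemma}
\begin{proof}
For $l\ge1$, let $n_l(\cC)$ be the number of critical periods $\Pi$ such that $(l\Pi,0)\in\cC$. It vanishes for large $l$. By Lemma~\ref{compact}, the index changes at $L$ exactly when $L/l$ is critical for an odd number of $l$. So Theorem~\ref{rab} shows that $\sum_ln_l(\cC')$ is even for every compact component $\cC'$.

Let $\iota_j$ be the map that regards a front of length $L$ as a front of length $jL$. It is a closed embedding and maps $\cS$ into $\cS$. The set $\cS\cap\iota_j^{-1}(\cC)$ is therefore compact and is a union of components of $\cS$. Only finitely many of them contain flat points. Summing over these components, we find that $\sum_ln_{jl}(\cC)$ is even for every $j$. By descending induction on $j$, every $n_j(\cC)$ is even. In particular $n_1(\cC)$ is even.
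\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Smoothness follows from Lemma~\ref{local}. If $\cC$ is compact, Lemma~\ref{parity} gives (d). In any case $\cC$ is not a single point. Since it is connected and its flat points form a discrete set, $(\Pi_0,0)$ is a limit of non-flat waves in $\cC$.

Suppose that $\cC$ is not compact and that (a) and (c) fail. Then $\Pi,H\le M$ on $\cC$ for some $M$. By Theorem~\ref{apriori}(i), $\Pi$ is bounded away from zero. Since (c) fails, the hypothesis of Theorem~\ref{apriori}(ii) holds on $\cC$ for some $r_*>0$. Thus $L$ is bounded above and below, and $\theta$ is bounded in every $C^j$. So $\cC$ is precompact in $(0,\infty)\times\mathcal X$. Being closed in $\mathcal O$ but not compact, it has a limit point outside $\mathcal O$. The limit curve has positive period, so it is not injective. This is (b).

Now suppose that no front in $\cC$ overhangs. Then $x(s)$ is monotone, so $D(S)$ lies in the vertical strip spanned by $S$, and $|D(S)|\le|S|H$. This excludes (c). If a smooth limit curve had $\bz(s_1)=\bz(s_2)$ with $s_1<s_2$, then $x$ would be constant on $[s_1,s_2]$. But then $y$ would be strictly monotone there, which is impossible. This excludes (b).

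Finally, if $\zeta_i>\zeta_i^*$, the number of critical periods is odd. By Lemma~\ref{parity}, their components cannot all be compact.
\end{proof}

\begin{remark}
Under \eqref{hyp}, the set $\cC$ contains the curve constructed in \cite{BRRS}. If $\Lambda<0$ on $(0,\infty)$, Lemma~\ref{compact} shows that no symmetric periodic waves bifurcate from the flat front. So the question of bifurcation is settled except in the marginal case where $\Lambda\le0$ and $\Lambda$ has a positive zero.
\end{remark}

\section{Traveling waves near the instability threshold}\label{near}

Close to the threshold \eqref{thr}, the problem is a perturbation of the steady Kuramoto--Sivashinsky equation studied by Michelson \cite{Mi}. This keeps the slope small along a long part of the branch.

\begin{theorem}\label{all}
For any $\mu,\xi,\gamma>0$ there is $\ve_0>0$ such that the following holds when $|\zeta|\le\ve_0$ and $0<\zeta_i-\zeta_i^*\le\ve_0$. There is exactly one critical period $\Pi_0$, and for every $\Pi>\Pi_0$ the equation $\mathcal A(\rho)=\mathrm{const}$ has a smooth, even, nonconstant $\Pi$-periodic solution.
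\end{theorem}

For a periodic function $f=\sum_q\hat f_qe^{iqx}$, put $\|f\|=\sum_q(1+|q|)^{1/2}|\hat f_q|$. This is a Banach algebra norm, and it does not depend on which period of $f$ is used.

\begin{lemma}\label{expan}
If $f=\rho'$ and $\|f\|$ is small, then
\[
\mathcal A(\rho)=V(0)+\Lambda(-i\partial_x)\rho+\mathcal Q(f,f)+\mathcal R,\qquad \|\mathcal R\|\le C\|f\|^3 .
\]
Here $\mathcal Q$ is bilinear and $\|\mathcal Q(f_1,f_2)\|\le C\|f_1\|\|f_2\|$. Its symbol is continuous and equals $V(0)/2$ at the origin. The symbol, the constants and the required smallness do not depend on the period, and the estimates are locally uniform in $\zeta,\zeta_i$.
\end{lemma}
\begin{proof}
Replace $y$ by $y-\rho(x)$. The weak forms of \eqref{p} and \eqref{v} are then posed in $\{y<0\}$, with $\nabla$ replaced by $(\partial_x-f\partial_y,\partial_y)$. The data $\bn$ and $\bt$ are convergent power series in $f$. For fields $w=\sum_q\hat w_q(y)e^{iqx}$ use the norms
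\[
\|w\|_0=\sum_q\|\hat w_q\|_{L^2},\qquad \|w\|_1=\sum_q\bigl(\|\hat w_q'\|_{L^2}+(1+|q|)\|\hat w_q\|_{L^2}\bigr).
\]
They satisfy $\|fw\|_0\le\|f\|\|w\|_0$, $\|w\tilde w\|_0\le\|w\|_1\|\tilde w\|_0$ and $\|w(\cdot,0)\|\le\|w\|_1$. Boundary data $f$ have an extension with $\|\cdot\|_1\le C\|f\|$.

The forms with $f=0$ decouple into Fourier modes and are coercive uniformly in $q$. For the velocity, this follows from Korn's inequality with $|q|=1$ by scaling. Their solution operators are therefore bounded in the above norms, uniformly in the period. A Neumann series expresses $\bp$, then $\bv$, and then $\mathcal A=(v_y-fv_x)|_{y=0}$ as power series in $f$ with uniform bounds. The quadratic symbol is computed from finitely many coercive problems on a half-line, which depend continuously on the wave numbers. The transformed problem also makes sense for constant $f$. It then describes a tilted flat front, for which $\mathcal A=V(0)\sqrt{1+f^2}$. This gives the value of the symbol at the origin.
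\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
\emph{Step 1: the growth rate.} In \eqref{T}, the first term in the bracket is at most $1/(2k)$, and $(a+b)(d+b)\ge2k(1+k)$. Hence
\[
T(q)\le T(0)\,\frac{d+k}{d+a}.
\]
For $\zeta=0$ and $\zeta_i=\zeta_i^*$, it follows that $g(0)=0$ and $g(q)\le-C^{-1}\min\{q^2,1\}$. For nearby parameters, $g$ therefore has negative derivative with respect to $q^2$ in a fixed neighborhood of $0$, and is negative outside it. When $\zeta_i>\zeta_i^*$, $g$ has exactly one positive zero $q_0=2\pi/\Pi_0$, and this zero is simple. As $\ve_0\to0$, we have $q_0\to0$, $V(0)\to\gamma/\mu$, and
\begin{equation}\label{lim}
q_0^{-4}\Lambda(q_0\tilde q)\to\beta\tilde q^2(1-\tilde q^2),\qquad |\Lambda(q)/q|\ge C^{-1}\min\{|q|^3,1\}\quad\text{for }|q|\ge2q_0,
\end{equation}
with some $\beta>0$. The convergence is locally uniform in $\tilde q$.

\emph{Step 2: the limit equation.} Consider solutions with zero mean and period at most $4\pi$ of
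\begin{equation}\label{KS}
\beta(F'''+F')=\frac{\gamma}{2\mu}F^2+\mathrm{const}.
\end{equation}
Multiplying by $F'$ gives $\|F''\|_{L^2}=\|F'\|_{L^2}$. So a nonzero solution has period at least $2\pi$ and satisfies $\|F\|_{H^2}\le C\|F\|_{L^2}$. If these solutions were unbounded, a sequence $F/\|F\|_{L^2}$ would converge uniformly, after rescaling the periods. By \eqref{KS}, the limit would have constant square. This is impossible for a nonzero continuous function with zero mean. Hence there is $R$ such that all these solutions satisfy $\sum|\hat F_{\tilde q}|<R$.

\emph{Step 3: a barrier.} We claim that, for small $\ve_0$, no wave $y=\rho(x)$ with $\Pi\le2\Pi_0$ has $\|\rho'\|=Rq_0^3$. Otherwise take a sequence of such waves with $\ve_0\to0$, and write $f(x)=\rho'(x)=q_0^3F(q_0x)$. By Lemma~\ref{expan} and \eqref{lim}, for $2\le J\le1/q_0$,
\[
\sum_{|q|\ge Jq_0}(1+|q|)^{1/2}|\hat f_q|\le C(Jq_0)^{-3}\|f\|^2=CR^2J^{-3}q_0^3 .
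\]
So the Fourier tails of $F$ are uniformly small. In particular the periods of $F$, which are at most $4\pi$, stay away from zero. Along a subsequence the periods converge, and the Fourier coefficients converge in $\ell^1$ to those of a function with $\sum|\hat F_{\tilde q}|=R$. Divide the equation $\mathcal A(\rho)=c$ by $q_0^6$ and pass to the limit in each nonzero mode. The limit function solves \eqref{KS}, contradicting Step 2.

\emph{Step 4: conclusion.} Let $\cT$ be the set of graphs in $\cS$ with $\Pi\le2\Pi_0$ and $\|\rho'\|\le Rq_0^3$. It is compact by Theorem~\ref{apriori}, since $|D(S)|\le|S|H$ for graphs. By Step 3 it is relatively open in $\cS\cap\{\Pi\le2\Pi_0\}$. By Lemma~\ref{parity}, no compact relatively open subset of $\cS$ contains $(\Pi_0,0)$.

If $\cT$ had no wave of some period $\Pi_1\in(\Pi_0,2\Pi_0)$, then $\cT\cap\{\Pi<\Pi_1\}$ would be such a subset. So each of these periods occurs. The corresponding waves are non-flat, since flat points of $\cS$ have $L\in\Pi_0\mathbb N$.

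Suppose that $\cT$ has no non-flat wave of period $2\Pi_0$. Then it has none of period $\Pi_0$ either. At $(\Pi_0,0)$ and at $(2\Pi_0,0)$, the kernel of $\partial_\theta\mathcal F$ is one-dimensional and the transversality condition holds. By \cite[Theorem 1.7]{CR}, near each of these points $\cS$ is a single curve, parametrized by the component along the kernel. The second curve is thus the image of the first under $\iota_2$. The two halves of the first curve differ by a shift by half a period. So, apart from its center, this curve lies entirely in $\{\Pi<\Pi_0\}$ or entirely in $\{\Pi>\Pi_0\}$. In the first case $\cT\cap\{\Pi\le\Pi_0\}$ is compact and relatively open in $\cS$. In the second case $\cT\cap\{\Pi<2\Pi_0\}$ is. Both are impossible.

Every period in $(\Pi_0,2\Pi_0]$ is therefore attained by a non-flat wave. Any larger period is an integer multiple of one of these.
\end{proof}

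\section{Conclusions}\label{concl}

Linear instability of the flat front always produces finger-like traveling waves, and they extend to a global branch. Along this branch, at bounded period and amplitude, the front can degenerate only by approaching contact with itself, and only after it overhangs. A branch that stays within the class of graphs is unbounded or joins two different critical periods.

Several questions remain open. We have not excluded pinch-off. The proof of Lemma~\ref{eps} shows why a further idea is needed: a thin neck carries the tension $2\gamma$ of its two sides, and the traction on a large enough piece of tissue could balance it. We do not know which alternative of Theorem~\ref{main} occurs for given parameters. Periods are not assumed minimal, so neither alternative (a) nor Theorem~\ref{all} asserts the existence of waves with arbitrarily large minimal period. Finally, we have not studied the stability of the waves away from the bifurcation point.

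\appendix
\section{Computation of the growth rate}\label{app}

Let $\bp_1,\bv_1$ be the first variations of the fields in the direction $\rho=\cos qx$. From \eqref{p}, $\bp_1=(q\sin qx,-\cos qx)e^{dy}$. Differentiate \eqref{weak} with a fixed test field and use $2\mu V'(0)=\zeta$. This gives, in the half-plane,
\begin{multline*}
\cE(\bv_1,\bw)=\int\bigl(\zeta(\bp_1\otimes\bP+\bP\otimes\bp_1):\nabla\bw+\zeta_i\bp_1\cdot\bw\bigr)\\
+(\zeta_i-\xi V(0)-\gamma q^2)\int w_y(x,0)\cos qx\,dx .
\end{multline*}
Choose $\bw=(W_1\sin qx,W_2\cos qx)$ with
\[
W_1=q(be^{by}-ae^{ay}),\qquad W_2=a^2e^{ay}-q^2e^{by}.
\]
This field solves $\dv(2\mu E(\bw))=\xi\bw$ and has zero shear at $y=0$. Moreover $W_2(0)=k^2$ and $2\mu W_2'(0)=2\mu(a^3-q^2b)=k^2/N$. Thus $N(q)$ is the symbol of the map from normal stress to normal velocity.

If $v_{1,y}(x,0)=\hat v\cos qx$, then $\Lambda=\hat v+\zeta/(2\mu)$. Also $\cE(\bv_1,\bw)=(k^2\hat v/N)\int\cos^2qx\,dx$. Therefore
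\begin{align*}
\frac{k^2\Lambda}{N}={}&\zeta_i\Bigl[\frac{k^2}{1+k}+\int_{-\infty}^0(qW_1-W_2)e^{dy}\,dy\Bigr]-\gamma k^2q^2\\
&+\zeta\Bigl[a^3-q^2b-\frac{k^4}{2+k}+\int_{-\infty}^0(qW_1'-q^2W_2-2W_2')e^{(1+d)y}\,dy\Bigr].
\end{align*}
The two integrals equal, respectively,
\[
\frac{q^2(b+1)}{d+b}-\frac{a(q^2+a)}{d+a}\qquad\text{and}\qquad\frac{2q^2(a^2+b)}{1+d+b}-\frac{2a^2(q^2+a)}{1+d+a}.
\]
Using $b^2-a^2=a^2-q^2=k^2$ and $d^2=1+q^2$, the two brackets reduce to $k^2q^2T$ and $k^2q^2K$. This proves \eqref{Lam}--\eqref{K}.

\begin{thebibliography}{99}
\bibitem{AW} D. Abraham, M. H. Wheeler, Global bifurcation for steady viscous roll waves on an incline, arXiv:2607.21142.
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.
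\bibitem{ABC} R. Alert, C. Blanch-Mercader, J. Casademunt, Active fingering instability in tissue spreading, Phys. Rev. Lett. 122 (2019), 088104.
\bibitem{ASW} D. M. Ambrose, W. A. Strauss, J. D. Wright, Global bifurcation theory for periodic traveling interfacial gravity-capillary waves, arXiv:1411.5569.
\bibitem{BN} S. A. Banihashemi, H. Q. Nguyen, On large periodic traveling wave solutions to the free boundary Stokes and Navier--Stokes equations, arXiv:2601.14085.
\bibitem{BRRS} L. Berlyand, A. Rybalko, V. Rybalko, C. A. Safsten, Bifurcation of finger-like structures in traveling waves of epithelial tissues spreading, J. Math. Anal. Appl. 538 (2024), 128338; arXiv:2311.03102.
\bibitem{BM} D. B\"ohme, B.-V. Matioc, Well-posedness and Rayleigh--Taylor instability of the two-phase periodic quasistationary Stokes flow, arXiv:2508.15502.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.
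\bibitem{Da} E. N. Dancer, On the structure of solutions of non-linear eigenvalue problems, Indiana Univ. Math. J. 23 (1974), 1069--1076.
\bibitem{EEM} M. Ehrnstr\"om, J. Escher, B.-V. Matioc, Steady-state fingering patterns for a periodic Muskat problem, arXiv:1303.6724.
\bibitem{He} T. J. Healey, Global bifurcation and continuation in the presence of symmetry with an application to solid mechanics, SIAM J. Math. Anal. 19 (1988), 824--840.
\bibitem{JM} J.-T. Jeong, H. K. Moffatt, Free-surface cusps associated with flow at low Reynolds number, J. Fluid Mech. 241 (1992), 1--22.
\bibitem{Ki} H. Kielh\"ofer, Bifurcation Theory, 2nd ed., Springer, 2012.
\bibitem{Mi} D. Michelson, Steady solutions of the Kuramoto--Sivashinsky equation, Physica D 19 (1986), 89--111.
\bibitem{Ng} H. Q. Nguyen, Large traveling capillary-gravity waves for Darcy flow, arXiv:2311.01299.
\bibitem{Pou} M. Poujade et al., Collective migration of an epithelial monolayer in response to a model wound, Proc. Natl. Acad. Sci. USA 104 (2007), 15988--15993.
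\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971), 487--513.
\bibitem{SU} J. Sacks, K. Uhlenbeck, The existence of minimal immersions of 2-spheres, Ann. of Math. 113 (1981), 1--24.
\bibitem{TBM} C. Trenado, L. L. Bonilla, A. Mart\'inez-Calvo, Fingering instability in spreading epithelial monolayers: roles of cell polarisation, substrate friction and contractile stresses, arXiv:2104.05699.
\end{thebibliography}

\end{document}
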